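\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title{Canonical Paths for MCMC: the Limits of Local Criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two local criteria lead to fully polynomial-time randomized approximation schemes (FPRAS) for large classes of Holant problems. Windability works on all graphs, provided that the ratio $Z_2/Z_0$ of near-assignments to assignments is polynomial. Log-concavity needs no such bound, but works on bipartite graphs. The recent FPRAS for perfect matchings in general graphs suggests that both restrictions might be artifacts of the proofs. We show that neither can be removed.

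First, every nonnegative function is a restriction of a windable function. Hence Holant problems with succinctly given windable functions are NP-hard to approximate, and $(Z_2/Z_0)^{\Omega(1)}$ function evaluations are necessary unconditionally. Second, a windable function need not be expressible by a matchings circuit, even in the limit. This answers a question of McQuillan. Third, we give two fixed log-concave functions whose Holant problem has an FPRAS on bipartite graphs, but is NP-hard to approximate within an exponential factor on general graphs.
\end{abstract}

\section{Introduction}

Much of the work on the Markov Chain Monte Carlo (MCMC) method is a search for \emph{local criteria}. These are conditions that can be checked on one constraint at a time, and that guarantee an approximation algorithm for instances built from such constraints. The search has gone particularly far for Holant problems, where the variables are the edges of a graph and the constraints sit on its vertices. Matchings, $b$-matchings, edge covers and common bases of two matroids all have this form.

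One criterion comes from canonical paths. McQuillan~\cite{McQ} isolated the property of the matching constraint that drives the argument of Jerrum and Sinclair~\cite{JS}, and called it \emph{windability}. Huang, Lu and Zhang~\cite{HLZ} characterized the symmetric windable functions by linear equations, and derived an FPRAS for $b$-matchings with $b\le 7$ and for $b$-edge-covers with $b\le 2$. The underlying algorithm allows functions of any arity, and only needs to evaluate them. It has one essential hypothesis that is not local. The weight $Z_2$ of the assignments with two inconsistent edges must be at most polynomially larger than the weight $Z_0$ of the consistent ones.

For perfect matchings, this hypothesis is now known to be unnecessary. Jerrum, Sinclair and Vigoda~\cite{JSV} removed it for bipartite graphs, and OpenAI~\cite{OAI1} recently removed it for all graphs; see also~\cite{LM}. The new algorithm exchanges alternating cycles between two matchings, which is the operation that windability abstracts. It is therefore natural to expect that windability alone implies an FPRAS.

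A second criterion comes from the geometry of polynomials. OpenAI~\cite{OAI2} and Chen and Liu~\cite{ChenLiu} gave an FPRAS for counting common bases of two matroids. The algorithm of Chen and Liu handles every Holant instance on a bipartite graph in which the functions on one side, and the complements of the functions on the other side, have \emph{log-concave} generating polynomials. The perfect matching constraint is of this kind, and for it bipartiteness is unnecessary. It is natural to expect the same in general.

In this paper, we refute both expectations. Our first result is that windability places no restriction on the values that a function takes when its inputs agree in pairs. Every $\varphi:\set{0,1}^n\to[0,1]$ has the form
\[
\varphi(u_1,\dots,u_n)=F(u_1,u_1,\dots,u_n,u_n)
\]
for an explicit windable function $F$ (Theorem~\ref{thm:steep}). So counting satisfying assignments is a windable Holant problem. Moreover, every algorithm that accesses windable functions by evaluation needs $(Z_2/Z_0)^{\Omega(1)}$ evaluations (Theorem~\ref{thm:hard}). The hypothesis on $Z_2/Z_0$ in~\cite{HLZ,McQ} is thus sharp: every polynomial bound suffices, and no superpolynomial bound does.

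Hiding a search problem among the unions of pairs goes back to the lower bounds for matroid parity of Lov\'asz~\cite{Lov} and of Jensen and Korte~\cite{JK}. Those bounds hold for strongly base orderable matroids~\cite{Soto}, which are the analogue of windable functions at the level of supports. Windability asks for much more, since the exchanges must carry weights that add up exactly. We obtain such weights by surrounding $\varphi$ with a steep envelope and solving a triangular linear system. This extends the triangular systems of~\cite{HLZ} to functions that are far from symmetric.

Our second result concerns fixed arity. McQuillan~\cite{McQ} asked whether every windable function has a matchings circuit. He proved this for arity three, and Cai and Liu~\cite{CaiLiu} treated the functions of arity four supported on one parity. Together with~\cite{OAI1}, a positive answer would give an FPRAS for every finite set of windable functions. The answer is negative, and a counterexample is the $5$-matching constraint on $25$ edges (Theorem~\ref{thm:circuit}).

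Our third result is a function $f$ of arity eight, with values in $\set{0,1,4,6,7}$, that is log-concave and equal to its own complement. With the binary disequality, it defines a Holant problem that has an FPRAS on bipartite graphs and is NP-hard to approximate on general graphs (Theorem~\ref{thm:lc}). A small perturbation remains hard and has polynomial $Z_2/Z_0$. So log-concavity cannot replace windability, even under the hypothesis on the ratio. The last step of the proof is a reduction from maximum cut in the style of Cai, Liu, Lu and Yu~\cite{CLLY}. The new point is that log-concave functions can realize a gadget from which such a reduction starts.

These results are limits, and they do not amount to a classification. In particular, we do not decide whether every \emph{fixed finite} set of windable functions has an FPRAS. Theorems~\ref{thm:hard} and~\ref{thm:circuit} show that such an algorithm would have to use the bound on the arity, and that it cannot be obtained by substituting matchings circuits into~\cite{OAI1}. We also leave open whether $f$ can be replaced by the indicator function of the bases of a matroid.

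\section{Preliminaries}

\paragraph{Holant Problem.} We follow the notation of~\cite{HLZ}. An instance $\Lambda$ is a graph together with a nonnegative function $f_v$ at each vertex $v$, whose Boolean inputs are the half edges at $v$. The weight of an assignment to all half edges is the product of the values of the $f_v$. An edge is \emph{inconsistent} if its two halves receive different values. We write $Z_k$ for the total weight of the assignments with exactly $k$ inconsistent edges. The quantity to be approximated is $Z(\Lambda)=Z_0$.

A \emph{gadget} is an instance with some dangling edges. It realizes the function of the dangling edges obtained by summing over consistent assignments to the other edges.

\paragraph{Functions.} We identify $x\in\set{0,1}^J$ with a subset of $J$, and write $\bar x$ for its complement. A symmetric function is listed by Hamming weight as $[f_0,\dots,f_d]$. Thus $[1,0,1]$ is the binary equality and $[0,1,0]$ is the binary disequality. The indicator of Hamming weight at most $b$ on $d$ inputs is $(\le b)_d$. A \emph{pinning} of $F$ is obtained by fixing some of its inputs. The \emph{complement} of $F$ is $\overline F(x)=F(\bar x)$.

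\paragraph{Windable Functions.} Let $M$ be a partition of a finite set $D$ into pairs and at most one singleton. The \emph{$M$-cube} through $x\in\set{0,1}^D$ is the set of all vectors obtained from $x$ by flipping a union of parts of $M$. A function on $\set{0,1}^D$ has a \emph{$2$-decomposition} if it is a nonnegative linear combination of indicators of such cubes, where $M$ may vary. The following is equivalent to the original definition by~\cite[Lemma~5]{HLZ}.

\begin{definition}
A function $F$ is \textbf{windable} if $G\cdot\overline G$ has a $2$-decomposition for every pinning $G$ of $F$.
\end{definition}

\begin{theorem}[{\cite{McQ}, as stated in \cite[Theorem~3]{HLZ}}]\label{thm:wind}
There is an FPRAS for $Z(\Lambda)$ on any class of instances such that (1) the instances are self-reducible, (2) every $f_v$ is windable, and (3) $Z_2/Z_0$ is polynomial in the number of vertices.
\end{theorem}

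\paragraph{Log-Concave Functions.} The generating polynomial of $F$ is $g_F(z)=\sum_S F(S)\prod_{a\in S}z_a$. We call $F$ \emph{log-concave} if $\log g_F$ is concave on the positive orthant. We need two known facts.

\begin{theorem}[\cite{ALOV,BH}]\label{thm:lor}
Let the support of $F$ be the set of bases of a matroid of rank $r\ge2$. If the Hessian of every partial derivative of $g_F$ of order $r-2$ has at most one positive eigenvalue, then $F$ is log-concave.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.6]{ChenLiu}}]\label{thm:conv}
Let $\mu,\nu$ be log-concave functions on the subsets of $E$, each given by an evaluation oracle and one set in its support. Suppose that the ratios of their nonzero values are at most exponential in a polynomial of $|E|$. Then there is an FPRAS for $\sum_{S\subseteq E}\mu(S)\nu(E\setminus S)$.
\end{theorem}

\section{Windability for Steep Functions}\label{sec:steep}

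In this section, we extend an arbitrary function to a windable one. Let $J=\set{1,1',\dots,n,n'}$, and call each set $\set{i,i'}$ a \emph{block}. A block is \emph{broken} in $x\in\set{0,1}^J$ if $x_i\ne x_{i'}$. Let $m(x)$ be the number of broken blocks. Fix an integer $N\ge n$ and put
\[
w_m=4^{\,m(3N-m)} .
\]
For $\varphi:\set{0,1}^n\to[0,1]$, define the \emph{steep extension} of $\varphi$ by
\[
F_\varphi(x)=
\begin{cases}
\varphi(x_1,\dots,x_n) & \text{if } m(x)=0;\\
w_{m(x)} & \text{if $m(x)$ is even and positive};\\
0 & \text{if $m(x)$ is odd}.
\end{cases}
\]

\begin{theorem}\label{thm:steep}
For every $\varphi:\set{0,1}^n\to[0,1]$, the function $F_\varphi$ is windable.
\end{theorem}

Fix a pinning $G$ of $F_\varphi$. Let $D$ be its set of inputs and let $H=G\cdot\overline G$. The function $F_\varphi$ vanishes on vectors of odd Hamming weight, so $H=0$ if $|D|$ is odd. The case $D=\emptyset$ is also trivial. We therefore assume that $|D|$ is even and positive.

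There are three kinds of blocks.
\begin{itemize}
\item Blocks with both inputs pinned. Let $c$ be the number of these that are broken.
\item Blocks with one input pinned. We call the other input a \emph{single}. The number $s$ of singles is even.
\item Blocks with no input pinned. We call them \emph{free}, and let $k$ be their number.
\end{itemize}
Negating an input maps cubes to cubes. So we may assume that a single has value $1$ exactly when its block is broken.

For $x\in\set{0,1}^D$, let $B(x)$ be the set of broken free blocks and let $\ell(x)$ be the number of singles of value $1$. The \emph{level} of $x$ is the pair $(i(x),j(x))$, where
\[
i(x)=|B(x)|,\qquad j(x)=\min\set{\ell(x),\,s-\ell(x)} .
\]
The function $H$ vanishes outside $X=\set{x: c+i(x)+\ell(x)\text{ is even}}$, and $X$ is closed under flipping any two inputs. For $x\in X$ of level $(i,j)$ we have
\begin{equation}\label{eq:env}
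H(x)\le W(i,j):=w_{c+i+j}\,w_{c+i+s-j},\qquad\text{with equality if }(i,j)\ne(0,0).
\end{equation}

Let $\Gamma$ be the group acting on $X$ that is generated by complementation, by the permutations of the singles, and by the exchanges of the two inputs of a free block. It preserves levels. It also preserves $H$. Outside level $(0,0)$ this follows from~\eqref{eq:env}. On level $(0,0)$ the last two kinds of generators act trivially, and $H(x)=H(\bar x)$ by definition.

We now attach a random cube to each point. A \emph{frame} of level $(i,j)$ consists of
\begin{enumerate}
\item a set $B$ of $i$ free blocks, and $j$ disjoint pairs of singles, called \emph{marked};
\item a partition of the other $s-2j$ singles into pairs and, if $2j<s$, a choice of one of these pairs together with an order $(u,v)$ on it;
\item an order on the two inputs of each free block outside $B$.
\end{enumerate}
Once item~1 is fixed, the number of choices for items~2 and~3 is
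\[
t(i,j)=(s-2j-1)!!\cdot\max\set{s-2j,1}\cdot2^{k-i},
\]
where $(-1)!!=1$.

A frame determines a partition $M$ of $D$ into pairs, as follows. Let $(a_1,b_1),\dots,(a_r,b_r)$ be the ordered free blocks outside $B$, listed by increasing index. Take the blocks in $B$ and all the pairs of singles. If $2j<s$, replace the pair $\set{u,v}$ by the \emph{chain}
\[
\set{u,a_1},\ \set{b_1,a_2},\ \dots,\ \set{b_r,v},
\]
which is just $\set{u,v}$ when $r=0$. If $2j=s$, add the closed chain $\set{b_1,a_2},\dots,\set{b_r,a_1}$, which is empty when $r=0$.

A frame \emph{fits} $x\in X$ if it has the same level as $x$, its set $B$ is $B(x)$, and each marked pair has two different values in $x$. In that case all unmarked singles have the same value in $x$. The number of frames that fit a point of level $(i,j)$ is
\begin{equation}\label{eq:frames}
\frac{(s-j)!}{(s-2j)!}\;t(i,j).
\end{equation}
Let $Q(x)\subseteq X$ be the $M$-cube through $x$, where $M$ comes from a uniformly random frame that fits $x$. We need two lemmas about these cubes. The first says that they form a triangular system.

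\begin{lemma}\label{lm:tri}
Let $x\in X$ have level $(i,j)$ and let $y\in Q(x)$. Then $B(y)\supseteq B(x)$, and each marked pair has two different values in $y$. In particular $i(y)\ge i$ and $j(y)\ge j$. The points of $Q(x)$ of level $(i,j)$ lie in the orbit $\Gamma x$, and their number $\nu(i,j)$ depends only on $(i,j)$.
\end{lemma}

For $x,y\in X$, put
\[
\kappa(x,y)=\frac{\Pr[\,y\in Q(x)\,]}{\nu(i(x),j(x))}.
\]
The second lemma bounds the entries of the system.

\begin{lemma}\label{lm:kappa}
We have $\kappa(\gamma x,\gamma y)=\kappa(x,y)$ for all $\gamma\in\Gamma$. If $y\in X$ has level $(i,j)$, then $\sum_{x\in\Gamma y}\kappa(x,y)=1$. Moreover, for $0\le a\le i$ and $0\le h\le j$,
\[
\sum_{x\in X\text{ of level }(i-a,\,j-h)}\kappa(x,y)\ \le\ \binom ia\binom{s-2j+2h}{h}.
\]
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:steep}]
Write $x\prec y$ if $i(x)\le i(y)$ and $j(x)\le j(y)$, and the two levels differ. We claim that for every $y\in X$,
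\begin{equation}\label{eq:dom}
\sum_{x\prec y}H(x)\,\kappa(x,y)\le H(y).
\end{equation}
Let $(i,j)$ be the level of $y$. If $(i,j)=(0,0)$ the sum is empty. Otherwise $H(y)=W(i,j)$. Put $z=c+i+s/2\le N$ and $d=s/2-j\ge0$. Then
\[
\log_4W(i,j)=6Nz-2z^2-2d^2 .
\]
Passing to level $(i-a,j-h)$ replaces $z$ by $z-a$ and $d$ by $d+h$. Since $z\le N$, this gives
\[
\frac{W(i-a,j-h)}{W(i,j)}\le 16^{-Na}\cdot16^{-2dh-h^2}.
\]
We have $\binom ia16^{-Na}\le(N16^{-N})^a\le16^{-a}$. For $h\ge1$ we have
\[
\binom{2d+2h}{h}16^{-2dh-h^2}\le4^{\,d+h-4dh-2h^2}\le4^{-h},
\]
and for $h=0$ the left side equals $1$. By~\eqref{eq:env} and Lemma~\ref{lm:kappa}, the sum in~\eqref{eq:dom} is at most
\[
H(y)\sum_{(a,h)\ne(0,0)}16^{-a}4^{-h}=\Big(\frac{16}{15}\cdot\frac43-1\Big)H(y)\le H(y).
\]
This proves the claim.

Now define coefficients $\alpha(y)$ by induction on $i(y)+j(y)$:
\[
\alpha(y)=H(y)-\sum_{x\prec y}\alpha(x)\,\kappa(x,y).
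\]
By~\eqref{eq:dom} and induction, $0\le\alpha(y)\le H(y)$. Since $H$ and $\kappa$ are $\Gamma$-invariant, so is $\alpha$. By Lemma~\ref{lm:tri}, $\kappa(x,y)=0$ unless $x\prec y$ or $x\in\Gamma y$. Hence
\[
\sum_{x\in X}\alpha(x)\kappa(x,y)=\sum_{x\prec y}\alpha(x)\kappa(x,y)+\alpha(y)\sum_{x\in\Gamma y}\kappa(x,y)=H(y).
\]
Each function $\kappa(x,\cdot)$ is a nonnegative combination of indicators of cubes contained in $X$. So this identity is a $2$-decomposition of $H$.
\end{proof}

\subsection{Properties of $Q(x)$}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lm:tri}]
Call the blocks in $B(x)$ and the marked pairs the \emph{mixed} pairs of $M$. Each has two different values in $x$, and keeps this property throughout $Q(x)$. This gives the first two assertions. Flipping a mixed pair exchanges its two values, which is the action of an element of $\Gamma$.

Suppose that $y\in Q(x)$ has level $(i,j)$. Then no block on the chain is broken in $y$, so the chain is flipped entirely or not at all. Also $\ell(y)\in\set{j,s-j}$, so the unmarked singles all have the same value in $y$. Thus all or none of them are flipped. If there are unmarked singles, then the chain contains two of them. In every case, therefore, either all pairs of $M$ that are not mixed are flipped, or none of them is. So $y$ is obtained from $\bar x$ or from $x$ by flipping mixed pairs, and $y\in\Gamma x$.

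Conversely, every point obtained in this way lies in $Q(x)$ and has level $(i,j)$. There are $2^{i+j}$ such points if $i=k$ and $2j=s$, and $2^{i+j+1}$ otherwise.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:kappa}]
The points $x$ and $\bar x$ are fitted by the same frames. Each of the other generators $\gamma$ of $\Gamma$ is a permutation of $D$ that maps the frames fitting $x$ bijectively to those fitting $\gamma x$, and maps their partitions accordingly. So $\kappa$ is invariant.

Let $O=\Gamma y$. By Lemma~\ref{lm:tri}, every row of the square matrix $(\kappa(x,x'))_{x,x'\in O}$ has sum $1$. By invariance, all its columns have the same sum. That sum is therefore $1$.

For the last assertion, put $i'=i-a$ and $j'=j-h$. Call a frame of level $(i',j')$ \emph{useful} if it fits some point $x$ of its cube through $y$. By Lemma~\ref{lm:tri}, applied to one such $x$, a useful frame fits at most $\nu(i',j')$ points of that cube. By~\eqref{eq:frames}, the sum in the statement is thus at most the number of useful frames divided by $\frac{(s-j')!}{(s-2j')!}\,t(i',j')$.

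By Lemma~\ref{lm:tri} again, a useful frame has $B\subseteq B(y)$, and each of its marked pairs has two different values in $y$. So the number of useful frames is at most
\[
\binom ia\binom j{j'}\frac{(s-j)!}{(s-j-j')!}\;t(i',j').
\]
Write $(p)_h=p(p-1)\cdots(p-h+1)$. The sum is then at most
\[
\binom ia\binom jh\frac{(s-2j')_h}{(s-j')_h}
=\binom ia\binom{s-2j'}{h}\frac{(j)_h}{(s-j')_h}
\le\binom ia\binom{s-2j'}{h},
\]
because $j\le s-j\le s-j'$.
\end{proof}

\section{Counting with Windable Functions}

In this section, we show that condition (3) of Theorem~\ref{thm:wind} cannot be weakened. We consider two ways of presenting the functions $f_v$. In the \emph{oracle model}, the algorithm may ask for their values. In the \emph{succinct model}, each $f_v$ is given by a Boolean circuit that outputs its value in binary. To \emph{estimate} $Z$ means to output a number in $[\frac34Z,\frac54Z]$ with probability at least $\frac34$.

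\begin{theorem}\label{thm:hard}
There is a self-reducible class of instances on simple graphs, all of whose functions are windable, with the following properties.
\begin{enumerate}
\item In the succinct model, it is NP-hard to decide whether $Z(\Lambda)>0$. So there is no FPRAS unless $\mathrm{NP}=\mathrm{RP}$.
\item In the oracle model, estimating $Z(\Lambda)$ on instances with $Z_2/Z_0\le R$ and $O(\log R)$ vertices requires $\Omega(R^{1/17})$ queries. This holds even if a consistent assignment of positive weight is given.
\item In the succinct model, no algorithm estimates $Z(\Lambda)$ on instances with $Z_2/Z_0\le R$ in time $R^{o(1)}$ times a polynomial in the input size, unless $3$-SAT on $n$ variables has a randomized algorithm with running time $2^{o(n)}$.
\end{enumerate}
\end{theorem}

For $\varphi:\set{0,1}^n\to\set{0,1}$, let $\Lambda_\varphi$ consist of $n$ triangles that share one vertex. The shared vertex carries $F_\varphi$, and its two half edges in the $i$th triangle form the $i$th block. The other $2n$ vertices carry $[1,0,1]$, which is windable. Fixing the common value of the edges of one triangle leaves an instance of the same form, with a restriction of $\varphi$ and the same $N$. So these instances are self-reducible.

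\begin{lemma}\label{lm:ratio}
The instance $\Lambda_\varphi$ has $Z_0=\sum_u\varphi(u)$. If $N=n$, it has $Z_2\le2^{17n}$.
\end{lemma}

\begin{proof}
Once the set of inconsistent edges is fixed, each triangle has exactly two assignments that satisfy its two equalities. Its block is broken exactly when it contains an odd number of inconsistent edges. This gives the formula for $Z_0$. With two inconsistent edges, at most two blocks are broken. Hence
\[
Z_2\le\binom{3n}2\,2^n\,w_2\le5n^2\cdot2^{13n}\le2^{17n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
All functions in $\Lambda_\varphi$ are windable by Theorem~\ref{thm:steep}. We take $N=n$. The values of $F_\varphi$ have $O(n^2)$ bits, so a circuit for $\varphi$ yields a circuit for $F_\varphi$ in polynomial time.

For the first assertion, let $\varphi$ be a $3$-CNF formula. Then $Z_0$ is its number of satisfying assignments.

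For the second, let $n=\lfloor(\log_2R)/17\rfloor$. Let $\varphi_0$ be the indicator of the zero vector, and for $u\ne0$ let $\varphi_u$ be the indicator of $\set{0,u}$. The partition functions are $1$ and $2$ respectively. In both cases the all-zero assignment has weight $1$, and $Z_2/Z_0\le R$ by Lemma~\ref{lm:ratio}. The functions $F_{\varphi_0}$ and $F_{\varphi_u}$ differ at a single point, and these points are distinct for distinct $u$.

Suppose that an algorithm makes at most $q$ queries. For some $u$, its run on $\Lambda_{\varphi_0}$ queries the corresponding point with probability at most $q/(2^n-1)$. Its output distributions on $\Lambda_{\varphi_0}$ and $\Lambda_{\varphi_u}$ are then within this total variation distance. To estimate both values, it needs distance at least $\frac12$. So $q\ge(2^n-1)/2=\Omega(R^{1/17})$.

For the third, let $\psi$ be a $3$-CNF formula on $n$ variables. We may assume that $\psi(0)=0$. Put $\varphi=\psi\vee\varphi_0$. Then $Z_0=1$ if $\psi$ is unsatisfiable, and $Z_0\ge2$ otherwise. In both cases $Z_2/Z_0\le2^{17n}$. So the algorithm would decide satisfiability in time $2^{o(n)}$.
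\end{proof}

\begin{corollary}
Let $R(\cdot)$ be any function that is not bounded by a polynomial. In the oracle model, Theorem~\ref{thm:wind} becomes false if condition (3) is replaced by $Z_2/Z_0\le R(|V|)$, where $|V|$ is the number of vertices.
\end{corollary}

\begin{proof}
Use the instances $\Lambda_{\varphi_0}$ and $\Lambda_{\varphi_u}$ with $n=\lfloor\min\set{(\log_2R(|V|))/17,\ (|V|-1)/2}\rfloor$, padded with isolated vertices of weight $1$. The number $(2^n-1)/2$ of necessary queries is not bounded by a polynomial in $|V|$.
\end{proof}

\section{Windable Functions without Matchings Circuits}

A \emph{matchings circuit}~\cite{McQ} is a graph with dangling edges, a weight $w_e\ge0$ on each edge and a fugacity $\lambda_v\ge0$ on each vertex. The weight of a matching is the product of the weights of its edges and the fugacities of the uncovered vertices. The circuit realizes the function $F$ whose value $F(x)$ is the total weight of the matchings that use exactly the dangling edges in $x$.

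\begin{theorem}\label{thm:circuit}
The function $(\le5)_{25}$ is windable, but it is not a pointwise limit of positive multiples of functions realized by matchings circuits.
\end{theorem}

Windability is a case of~\cite[Lemma~18]{HLZ}. For the other half we use the zeros of the polynomial $P_F(z)=\sum_xF(x)z^{|x|}$. The following lemma is a form of the Heilmann--Lieb theorem.

\begin{lemma}\label{lm:hl}
If $F\ne0$ is a pointwise limit of positive multiples of functions realized by matchings circuits, then $P_F$ has no zero with positive real part.
\end{lemma}

\begin{proof}
Heilmann and Lieb~\cite{HL} proved that in a graph with nonnegative edge weights, the sum
\[
\sum_{M}\ \prod_{e\in M}w_e\prod_{v\text{ uncovered}}y_v
\]
over all matchings $M$ is nonzero whenever every $y_v$ has positive real part. Suppose that $F$ is realized by a circuit, and let $d_v$ be the total weight of the dangling edges at $v$. Then $P_F(z)$ is the above sum for the internal graph, with $y_v=\lambda_v+d_vz$. Adding $\varepsilon>0$ to each $y_v$ gives a polynomial with no zero in the open right half-plane. By Hurwitz's theorem, a limit of such polynomials either has the same property or vanishes identically.
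\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Let $P(z)=\sum_{k\le5}\binom{25}kz^k$, and suppose that every root $r$ of $P$ has $\operatorname{Re}r\le0$. The sum of the roots is negative, so some root has $\operatorname{Re}r<0$. For $\operatorname{Re}z>0$ we have $|z-r|\ge|-\bar z-r|$, with strict inequality if $\operatorname{Re}r<0$. Thus $|P(z)|>|P(-\bar z)|=|P(-z)|$. It follows that all zeros of the odd polynomial
\[
\tfrac12\big(P(z)-P(-z)\big)=z\,(25+2300z^2+53130z^4)
\]
lie on the imaginary axis. But $2300^2=5290000<5313000=4\cdot25\cdot53130$, so this polynomial has a zero whose square is not real. This is a contradiction. Hence $P$ has a root with positive real part, and Lemma~\ref{lm:hl} completes the proof.
\end{proof}

\section{Counting with Log-Concave Functions}

In this section, we show that the second criterion does not extend beyond bipartite graphs. Split eight inputs into groups $A$, $P$ and $P'$ of sizes $4$, $2$ and $2$. Define $f(S)=0$ if $|S|\ne4$. If $|S|=4$, put $f(S)=T_{|S\cap P|,\,|S\cap P'|}$, where
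\[
(T_{jk})_{0\le j,k\le2}=\begin{pmatrix}7&4&1\\4&6&4\\1&4&7\end{pmatrix}.
\]
Let $\mathcal F=\set{f,[0,1,0]}$. Since $T_{jk}=T_{2-j,2-k}$, both functions equal their own complements. For $t>0$ and a function $F$, define
\[
F^{(t)}(S)=\sum_{S'\supseteq S}F(S')\,t^{|S'\setminus S|},
\]
and let $\mathcal F^{(t)}=\set{F^{(t)}:F\in\mathcal F}$.

\begin{theorem}\label{thm:lc}
There are a constant $C>1$ and a rational $t>0$ such that the following hold.
\begin{enumerate}
\item All functions in $\mathcal F$ and $\mathcal F^{(t)}$ are log-concave.
\item There is an FPRAS for instances over $\mathcal F$ on bipartite graphs.
\item For instances over $\mathcal F$ on simple graphs with $|V|$ vertices, it is NP-hard to approximate $Z$ within a factor $C^{|V|}$.
\item The same hardness holds over $\mathcal F^{(t)}$, although all instances over $\mathcal F^{(t)}$ and all their pinnings satisfy $Z_2\le O(|V|^2)\,Z_0$.
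\end{enumerate}
\end{theorem}

The proof rests on two lemmas. For $\beta>1$, define
\[
K_\beta(x_1,x_2,x_3,x_4)=
\begin{cases}
\beta&\text{if }x_1=x_2\ne x_3=x_4;\\
1&\text{if }x_1=x_2=x_3=x_4;\\
0&\text{otherwise}.
\end{cases}
\]

\begin{lemma}\label{lm:flc}
The function $f$ is log-concave.
\end{lemma}

\begin{lemma}\label{lm:gadget}
For all $\beta>1$ and $\eta>0$, some gadget over $\mathcal F$ on a simple graph realizes a positive multiple of a function that differs from $K_\beta$ by less than $\eta$ on every input.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:flc}]
The support of $f$ is a uniform matroid of rank four, so we check the condition of Theorem~\ref{thm:lor}. Differentiating twice in the same variable gives zero. After differentiating in two distinct variables, the Hessian on the other six has zero diagonal, and its other entries depend only on the groups of the row and the column. A vector that is supported in one group and has sum zero is an eigenvector with a negative eigenvalue. The orthogonal complement of these vectors is spanned by the indicators of the remaining parts of $A$, $P$ and $P'$. Up to exchanging $P$ and $P'$, the quadratic form in this basis is as follows.
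\[
\begin{array}{c|cccc}
\text{variables from}&A,A&A,P&P,P'&P,P\\[2pt]\hline
&&&&\\[-8pt]
\text{matrix}&
\begin{pmatrix}14&16&16\\16&2&24\\16&24&2\end{pmatrix}&
\begin{pmatrix}24&3&36\\3&0&8\\36&8&8\end{pmatrix}&
\begin{pmatrix}72&16&16\\16&0&7\\16&7&0\end{pmatrix}&
\begin{pmatrix}12&32\\32&14\end{pmatrix}\\[18pt]
\text{determinant}&3256&120&56&-856
\end{array}
\]
The last matrix has exactly one positive eigenvalue. Each of the other three has a negative $2\times2$ principal minor, and hence a negative eigenvalue. Its determinant is positive, so it has exactly two negative eigenvalues.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:gadget}]
Two disequalities in series realize an equality. So we may use loops and parallel edges, and subdivide them at the end.

Join the two inputs of $f$ in $P$ by a loop, and do the same for $P'$. On the four inputs in $A$ this realizes
\[
g=[\,T_{22},\,0,\,T_{20}+T_{02},\,0,\,T_{00}\,]=[7,0,2,0,7].
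\]
View $g$ as a matrix with rows indexed by $(x_1,x_2)$ and columns by $(x_3,x_4)$. It is block diagonal. The block on $\set{00,11}$ is $\left(\begin{smallmatrix}7&2\\2&7\end{smallmatrix}\right)$, with eigenvalues $9$ and $5$. The block on $\set{01,10}$ is $\left(\begin{smallmatrix}2&2\\2&2\end{smallmatrix}\right)$, with eigenvalues $4$ and $0$. Connect $k$ copies in series and divide by $9^k/2$. The result is
\[
g_k(x)=
\begin{cases}
1+\delta&\text{if }x\in\set{0000,1111};\\
1-\delta&\text{if }x\in\set{0011,1100};\\
\rho&\text{if }x_1\ne x_2\text{ and }x_3\ne x_4;\\
0&\text{otherwise},
\end{cases}
\qquad\delta=(5/9)^k,\quad\rho=(4/9)^k.
\]

Now view $g_k$ as a matrix with rows indexed by $(x_1,x_3)$ and columns by $(x_2,x_4)$. It equals $I+\delta\Sigma+\rho\Pi$. Here $\Sigma$ is diagonal, with entries $1$ on $\set{00,11}$ and $-1$ on $\set{01,10}$, and $\Pi$ is the permutation matrix that flips both bits. Let $\theta=\frac12\ln\beta$, and connect $L=\lfloor\theta/\delta\rfloor$ copies in series. As $k\to\infty$ we have $L\delta\to\theta$ and $L\rho\le\theta(4/5)^k\to0$. Therefore
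\[
(I+\delta\Sigma+\rho\Pi)^L\longrightarrow e^{\theta\Sigma}.
\]
After multiplication by $e^\theta$, the limit forces $x_1=x_2$ and $x_3=x_4$. Its value is $\beta$ if $x_1=x_3$, and $1$ otherwise. Attaching a disequality to each of the inputs $x_3$ and $x_4$ turns it into $K_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
The generating polynomial of $[0,1,0]$ is linear, and that of $F^{(t)}$ is $g_F(z+t\mathbf 1)$. So the first assertion follows from Lemma~\ref{lm:flc}.

On a bipartite graph with edge set $E$, let $\mu$ and $\nu$ be the products of the functions on the two sides. Their generating polynomials are products of log-concave polynomials, and $\nu=\overline\nu$. Thus $Z=\sum_S\mu(S)\nu(E\setminus S)$, and the second assertion follows from Theorem~\ref{thm:conv}.

For the third assertion, we use the APX-hardness of maximum cut in cubic graphs~\cite{AK}. There is an $\varepsilon_0>0$ such that it is NP-hard to approximate the size $\mathrm{mc}$ of a maximum cut in a simple cubic graph on $n$ vertices within an additive error $\varepsilon_0n$. Fix $\beta\ge2$ with $\log_2\beta>6/\varepsilon_0$. Put $\eta=\beta^{-6}$, and fix a gadget from Lemma~\ref{lm:gadget}.

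Given a cubic graph, take one copy of the gadget for each edge $uv$. Assign its inputs $x_1,x_2$ to $u$ and its inputs $x_3,x_4$ to $v$. At each vertex $u$, join the three pairs of inputs assigned to $u$ in a cycle, using three \emph{linking} edges. The resulting graph is simple and has $O(n)$ vertices. Let $Z'$ be its partition function, divided by the known scalar of each of the $3n/2$ gadgets.

Give the linking edges at each vertex the side of that vertex in a maximum cut. Since $\eta\le\frac12$, this assignment shows that $Z'\ge2^{-3n/2}\beta^{\mathrm{mc}}$.

For an upper bound, consider any assignment of the $3n$ linking edges. Call a gadget \emph{bad} if $K_\beta$ vanishes on its inputs, and let $b$ be the number of bad gadgets. Call a vertex \emph{bad} if its three linking edges do not all agree. Each bad vertex lies on a bad gadget. So there are at most $2b$ bad vertices, and they lie on at most $6b$ gadgets. The values at the other vertices extend to a cut. Hence $K_\beta$ takes the value $\beta$ on at most $\mathrm{mc}+6b$ gadgets. A bad gadget has weight at most $\eta$, and any other gadget has weight at most twice the value of $K_\beta$. The weight of the assignment is therefore at most
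\[
2^{3n/2}\,\beta^{\mathrm{mc}+6b}\,\eta^b=2^{3n/2}\beta^{\mathrm{mc}}.
\]
Summing over all assignments gives $Z'\le2^{9n/2}\beta^{\mathrm{mc}}$.

An approximation of $Z'$ within a factor $2^n$ thus determines $\mathrm{mc}$ within an additive error $6n/\log_2\beta<\varepsilon_0n$. Since $|V|=O(n)$, this proves the third assertion.

For the fourth, replace every function $F$ in the fixed gadget by $F^{(t)}$. The realized function is continuous in $t$, and $F^{(t)}\to F$ as $t\to0$. So for a small rational $t>0$, the conclusion of Lemma~\ref{lm:gadget} still holds. This conclusion is all that the reduction used.

Finally, $F^{(t)}(S\setminus\set a)\ge t\,F^{(t)}(S)$ for every $a\in S$, and this property is preserved by pinning. In an assignment with two inconsistent edges, reset both of these edges to $0$. The new weight is at least $t^2$ times the old one. If there are $m\le4|V|$ edges, then each consistent assignment arises at most $4\binom m2$ times. Hence $Z_2\le2m^2t^{-2}Z_0$.
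\end{proof}

\noindent\textbf{Remark:} The hardness comes entirely from the weights. If $f$ is replaced by the indicator of its support, the problem counts subgraphs with prescribed degrees, and has an FPRAS by Tutte's reduction to perfect matchings and~\cite{OAI1}. The weights are chosen to violate the reverse Khovanskii--Teissier inequality~\cite{LX}, which is known to separate volume polynomials from general log-concave polynomials~\cite{Huh}. Write $\partial_A=\sum_{a\in A}\partial_a$, and let $\partial^P$ be the product of the two derivatives in $P$. For a volume polynomial in place of $g_f$, that inequality would give
\[
(\partial_A^4g_f)\,(\partial^P\partial^{P'}g_f)\le6\,(\partial_A^2\partial^Pg_f)\,(\partial_A^2\partial^{P'}g_f).
\]
For our $f$, the two sides are $1176$ and $864$.

\begin{thebibliography}{99}

\bibitem{AK} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic graphs. \emph{Theoretical Computer Science}, 237:123--134, 2000.

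\bibitem{ALOV} N.~Anari, K.~Liu, S.~Oveis Gharan, and C.~Vinzant. Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets of matroids. arXiv:1811.01600, 2018.

\bibitem{BH} P.~Br\"and\'en and J.~Huh. Lorentzian polynomials. \emph{Annals of Mathematics}, 192:821--891, 2020.

\bibitem{CaiLiu} J.-Y.~Cai and T.~Liu. Counting perfect matchings and the eight-vertex model. In \emph{ICALP}, 2020.

\bibitem{CLLY} J.-Y.~Cai, T.~Liu, P.~Lu, and J.~Yu. Approximability of the eight-vertex model. In \emph{CCC}, 2020.

\bibitem{ChenLiu} X.~Chen and K.~Liu. An FPRAS for counting common bases of two matroids. arXiv:2610.06724, 2026.

\bibitem{HL} O.~J. Heilmann and E.~H. Lieb. Theory of monomer-dimer systems. \emph{Communications in Mathematical Physics}, 25:190--232, 1972.

\bibitem{HLZ} L.~Huang, P.~Lu, and C.~Zhang. Canonical paths for MCMC: from art to science. In \emph{SODA}, 2016.

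\bibitem{Huh} J.~Huh. Volume polynomials. arXiv:2601.13249, 2026.

\bibitem{JK} P.~M. Jensen and B.~Korte. Complexity of matroid property algorithms. \emph{SIAM Journal on Computing}, 11:184--190, 1982.

\bibitem{JS} M.~Jerrum and A.~Sinclair. Approximating the permanent. \emph{SIAM Journal on Computing}, 18:1149--1178, 1989.

\bibitem{JSV} M.~Jerrum, A.~Sinclair, and E.~Vigoda. A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. \emph{Journal of the ACM}, 51:671--697, 2004.

\bibitem{LX} B.~Lehmann and J.~Xiao. Correspondences between convex geometry and complex geometry. \emph{\'Epijournal de G\'eom\'etrie Alg\'ebrique}, 1, 2017.

\bibitem{LM} C.~Liu and B.~Meng. A simplified proof of the FPRAS for counting perfect matchings. arXiv:2610.26803, 2026.

\bibitem{Lov} L.~Lov\'asz. The matroid matching problem. In \emph{Algebraic Methods in Graph Theory}. North-Holland, 1981.

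\bibitem{McQ} C.~McQuillan. Approximating Holant problems by winding. arXiv:1301.2880, 2013.

\bibitem{OAI1} OpenAI. A fully polynomial randomized approximation scheme for perfect matchings in general graphs. Preprint, github.com/openai/math, 2026.

\bibitem{OAI2} OpenAI. Approximate counting of common bases of two matroids. Preprint, github.com/openai/math, 2026.

\bibitem{Soto} J.~A. Soto. A simple PTAS for weighted matroid matching on strongly base orderable matroids. \emph{Discrete Applied Mathematics}, 164:406--412, 2014.

\end{thebibliography}

\end{document}
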